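\documentclass[11pt,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of the Fourth-moment Error Bounds\\ on Convex Sets and Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Fang and Koike proved a fourth-moment bound for the Gaussian approximation, over convex sets, of a sum of independent random vectors in $\R^d$. We give a short proof that also lowers their factor $d^{1/4}$ to $\log d$ and has explicit constants. It rests on two facts. For convex Lipschitz test functions, the error in Stein's identity is controlled by monotonicity alone, and the Gaussian smoothing of a bounded log-concave function is a difference of two such functions. The proof needs no induction, no higher derivatives and no sharp bound on Gaussian surface area. The only theorem it quotes is Pr\'ekopa's. The same argument recovers their bound for balls.

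\section{Introduction}

Consider a sum $W=\xi_1+\dots+\xi_n$ of independent centered random vectors in $\R^d$, and let $Z\sim N(0,\Sigma)$ with $\Sigma$ invertible. We study the distance between the laws of $W$ and $Z$ on the class $\mathcal A$ of measurable convex sets. When $\Var(W)=\Sigma$, \citet{Be05} bounded it by $Cd^{1/4}\sum_i\E|\Sigma^{-1/2}\xi_i|^3$. \citet[Theorem 2.1]{FK24} found that fourth moments can give a better dependence on $d$. With
\begin{equation}\label{delta}
\delta=\|I_d-\Var(\Sigma^{-1/2}W)\|_{H.S.}+\Big(\sum_{i=1}^n\E|\Sigma^{-1/2}\xi_i|^4\Big)^{1/2}
\end{equation}
and $\Psi(x)=x(|\log x|\vee1)$, they showed that
\begin{equation}\label{FK}
\sup_{A\in\mathcal A}|\P(W\in A)-\P(Z\in A)|\le Cd^{1/4}\Psi(\delta).
\end{equation}
Their proof expands the solution of Stein's equation along an exchangeable pair and symmetrizes to reach a fourth-order remainder. That remainder is then controlled with the smoothing of \citet{Be03}, the surface area theorem of \citet{Ba93} and a recursion due to \citet{Ra19}.

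Sharper bounds have since been obtained for $\Var(W)=\Sigma$. \citet{CYZ26} removed the logarithm from \eqref{FK}. They keep the symmetrization and the recursion, and treat small and large increments separately. \citet{Zh26a} removed $d^{1/4}$ as well and reached the optimal order $\delta$. She first treats Rademacher sums, using the Wasserstein bound of \citet{FSWW26} for one inequality and an anisotropic smoothing for the other. She then passes to general sums by random swaps and a comparison in total variation. For third moments, \citet{Li26} removed $d^{1/4}$ by direction-dependent smoothing and induction.

The purpose of this note is a simpler proof of \eqref{FK}. We obtain it with $\log d$ in place of $d^{1/4}$ (Theorem \ref{convex}). This is weaker than Zhilova's estimate by a logarithmic factor, so the contribution lies in the argument, which has two steps.

First, take a convex Lipschitz test function. Its gradient is monotone, so the integral along an exchangeable pair, which is usually expanded by Taylor's formula, can be bounded by endpoint values. One variance computation then produces $\delta$ (Lemma \ref{stein}). Second, a log-concave function with values in $[0,1]$, once smoothed by a Gaussian at scale $\sigma$, is a difference of two convex functions with Lipschitz constants $O(1/\sigma)$ (Lemma \ref{dc}). Hence each dyadic scale contributes $O(\delta)$ to the error, however small the scale is. Approximating an indicator at width $\eps$ therefore costs only $\delta\log(1/\eps)$, and we can take $\eps$ so small that a crude estimate of the boundary layer suffices. This is why neither a recursion nor Ball's theorem is needed.

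The first step adapts a one-dimensional idea of \citet{SZ19}, who combined monotonicity with exchangeability to handle unbounded exchangeable pairs. Monotone vector fields were used for convex sets by \citet{CF11}, in their concentration inequality. The Ornstein--Uhlenbeck interpolation goes back to \citet{Ba90} and \citet{Go91}, and \citet{Bo20} estimated its velocity in $L^2$ to get fourth-moment Wasserstein bounds. The second step uses the Lipschitz envelope of \citet{Mc34}. We have not seen the reduction from convex sets to differences of convex functions used for this problem before.

Sections \ref{sec2} and \ref{sec3} state the results for convex sets and for balls, and Section \ref{sec4} proves them.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{op}$ and $\|\cdot\|_{H.S.}$ for the operator and Hilbert--Schmidt norms, and $a^\pm=\max\{\pm a,0\}$. The letter $C$ stands for absolute constants. With $B$ the open unit ball, we set $A^\eps=A+\eps B$ and $A^{-\eps}=\{x:x+\eps B\subset A\}$. Both sets are convex if $A$ is.

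\section{Approximation on Convex Sets}\label{sec2}

Our main result contains \eqref{FK}. The covariance matrix of $W$ need not equal $\Sigma$.

\begin{theorem}\label{convex}
Suppose that $\xi_1,\dots,\xi_n$ are independent random vectors in $\R^d$ with $\E\xi_i=0$ and $\E|\xi_i|^4<\infty$. Let $W$ be their sum, let $Z\sim N(0,\Sigma)$ with $\Sigma$ invertible, and define $\delta$ by \eqref{delta}. Then
\begin{equation}\label{main}
\sup_{A\in\mathcal A}|\P(W\in A)-\P(Z\in A)|\le 16(4+\log d)\Psi(\delta)\le 64\,d^{1/4}\Psi(\delta).
\end{equation}
\end{theorem}

We deduce it from an inequality for a single set, in which the dimension enters only through a Gaussian probability.

\begin{proposition}\label{single}
In the setting of Theorem \ref{convex} with $\Sigma=I_d$, every $A\in\mathcal A$ and $0<\eps\le1$ satisfy
\[
|\P(W\in A)-\P(Z\in A)|\le16\,\delta\log(8/\eps)+\P(Z\in A^\eps\setminus A^{-\eps}).
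\]
\end{proposition}

\begin{remark}
For $\delta\le1$ the proof gives the bound $16\delta\log(10d/\delta)$. If $\xi_i=X_i/\sqrt n$ for i.i.d.\ vectors $X_i$ with $\Var(X_i)=\Sigma=I_d$ and $\E|X_i|^4$ of order $d^2$, this is $O(d\log n/\sqrt n)$. The power of $d$ in \eqref{FK} is then $5/4$.
\end{remark}

\section{Approximation on Balls}\label{sec3}

For the class $\mathcal B$ of Euclidean balls, Proposition \ref{single} gives a bound with no dimensional factor.

\begin{theorem}\label{ball}
In the setting of Theorem \ref{convex},
\[
\sup_{A\in\mathcal B}|\P(W\in A)-\P(Z\in A)|\le C\Psi(\delta).
\]
\end{theorem}

This implies Theorem 3.1 of \citet{FK24}, because $\Psi$ is increasing and
\[
\delta\le\|\Sigma^{-1}\|_{op}\Big\{\|\Sigma-\Var(W)\|_{H.S.}+\Big(\sum_{i=1}^n\E|\xi_i|^4\Big)^{1/2}\Big\}.
\]
See \citet{Zh26b} for recent sharp bounds over ellipsoids.

\section{Proofs}\label{sec4}

The map $x\mapsto\Sigma^{-1/2}x$ preserves $\mathcal A$ and $\delta$ and sends balls to ellipsoids. We may therefore assume that $\Sigma=I_d$, and we take $Z$ independent of the $\xi_i$. Note that $\delta>0$, since the two terms in \eqref{delta} cannot both vanish. We write the Ornstein--Uhlenbeck semigroup as
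\[
P_tf(x)=\E f\big(e^{-t}(x+\sigma_tZ)\big),\qquad\sigma_t=\sqrt{e^{2t}-1},
\]
so that $P_sP_t=P_{s+t}$. For bounded measurable $\psi$ and $\sigma>0$, differentiating the Gaussian density gives
\begin{equation}\label{ibp}
\sigma\nabla_x\E\psi(x+\sigma Z)=\E[Z\,\psi(x+\sigma Z)].
\end{equation}
We also use the theorem of \citet{Pr73}: if $H\ge0$ is log-concave on $\R^d\times\R^d$, then $x\mapsto\int H(x,z)\,dz$ is log-concave. In particular, $P_t$ preserves log-concavity.

\subsection{Convex test functions}

\begin{lemma}\label{stein}
If $F:\R^d\to\R$ is convex and $L$-Lipschitz, then for every $t>0$,
\[
\Big|\frac{d}{dt}\E P_tF(W)\Big|\le2L\delta\,\frac{e^{-t}}{\sigma_t}.
\]
\end{lemma}

\begin{proof}
Put $\sigma=\sigma_t$, $X=W+\sigma Z$ and $G(x)=(\nabla F)(e^{-t}x)$, so that $|G|\le L$. The gradient exists almost everywhere, which suffices because we evaluate it only at random vectors with densities. The $t$-derivative of $e^{-t}(W+\sigma_tZ)$ is $e^{-t}\sigma^{-1}(Z-\sigma W)$. By dominated convergence, it is enough to show that
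\begin{equation}\label{aim}
\big|\E[G(X)\cdot(Z-\sigma W)]\big|\le2L\delta.
\end{equation}

Let $(\xi_i')$ be a copy of $(\xi_i)$, independent of $(\xi_i)$ and $Z$, and set
\[
D_i=\xi_i'-\xi_i,\qquad\eta_i=D_i\cdot Z,\qquad q_i(s)=D_i\cdot G(X+sD_i).
\]
Convexity of $F$ gives $q_i(0)\le q_i(s)\le q_i(1)$ for $0\le s\le1$. Exchanging $\xi_i$ and $\xi_i'$ turns $(X,D_i)$ into $(X+D_i,-D_i)$, so
\begin{equation}\label{swap}
(\eta_i,\,q_i(1))\ \text{ has the same law as }\ (-\eta_i,\,-q_i(0)).
\end{equation}
Since $\xi_i'$ is centered and independent of $X$,
\begin{equation}\label{identity}
\sigma\E[G(X)\cdot\xi_i]=-\sigma\E q_i(0)=\frac\sigma2\E[q_i(1)-q_i(0)]=\frac12\int_0^1\E[\eta_iq_i(s)]\,ds.
\end{equation}
Here the second equality comes from \eqref{swap}. The third is \eqref{ibp} for $\psi=D_i\cdot G$, applied conditionally on $(\xi,\xi')$ and integrated along the segment from $W$ to $W+D_i$. By monotonicity,
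\[
\eta_i^+q_i(0)-\eta_i^-q_i(1)\le\eta_iq_i(s)\le\eta_i^+q_i(1)-\eta_i^-q_i(0).
\]
By \eqref{swap}, the left side has mean $2\E[\eta_i^+q_i(0)]$ and the right side has mean $-2\E[\eta_i^-q_i(0)]$. Inserting these in \eqref{identity} and summing over $i$, we get
\begin{equation}\label{sandwich}
\E[G(X)\cdot Y_+]\le\E[G(X)\cdot\sigma W]\le\E[G(X)\cdot Y_-],\qquad Y_\pm:=\pm\sum_{i=1}^n\eta_i^\pm D_i.
\end{equation}

It remains to see that $Y_+$ and $Y_-$ are close to $Z$. Given $Z$, the summands $\pm\eta_i^\pm D_i=\frac12(\eta_i\pm|\eta_i|)D_i$ are independent, and $|\eta_i|D_i$ has mean zero because $D_i$ is symmetric. Hence $\E[Y_\pm\mid Z]=\frac12\sum_i\E[D_iD_i^\top]Z=\Var(W)Z$, and
\begin{align*}
\E|Z-Y_\pm|^2&\le\E|Z-\Var(W)Z|^2+\sum_{i=1}^n\E\big[(\eta_i^\pm)^2|D_i|^2\big]\\
&=\|I_d-\Var(W)\|_{H.S.}^2+\frac12\sum_{i=1}^n\E|D_i|^4\le4\delta^2.
\end{align*}
The last step uses $\E|D_i|^4=2\E|\xi_i|^4+2(\E|\xi_i|^2)^2+4\E(\xi_i\cdot\xi_i')^2\le8\E|\xi_i|^4$. Thus $|\E[G(X)\cdot(Z-Y_\pm)]|\le2L\delta$, and \eqref{aim} follows from \eqref{sandwich}.
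\end{proof}

\subsection{Decomposition of log-concave functions}

\begin{lemma}\label{dc}
Let $g:\R^d\to(0,1]$ be log-concave, and suppose that $\sqrt g$ is $L$-Lipschitz. Then $g$ is the difference of two convex $4L$-Lipschitz functions.
\end{lemma}

\begin{proof}
For $0<r<1$ the function $v_r=\log(g/r)$ is concave, and $g=\int_0^1v_r^+\,dr$. Moreover, $v_r^+=2\log\max\{\sqrt{g/r},1\}$ is Lipschitz with constant $L_r=2L/\sqrt r$. Define
\[
u_r(x)=\inf_{y\in\R^d}\{L_r|x-y|-v_r(y)\}.
\]
The Lipschitz property of $v_r^+$ and the choice $y=x$ give $-v_r^+\le u_r\le-v_r$. Hence $u_r^-=v_r^+$, and $|u_r|\le|v_r|$ is integrable in $r$. Therefore
\[
g=\int_0^1u_r^+\,dr-\int_0^1u_r\,dr.
\]
The expression in braces is jointly convex in $(x,y)$ and $L_r$-Lipschitz in $x$. So $u_r$, and with it $u_r^+$, is convex and $L_r$-Lipschitz. Finally, $\int_0^1L_r\,dr=4L$.
\end{proof}

\subsection{Proof of Proposition \ref{single}}

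For a nonempty convex set $K$, let
\[
h_K(x)=\big\{(1-\dist(x,K)/\eps)^+\big\}^2,
\]
and let $h_\emptyset=0$. Then $1_{A^{-\eps}}\le h_{A^{-\eps}}\le1_A\le h_A\le1_{A^\eps}$. So it suffices to prove, for $h=h_K$ with $K\neq\emptyset$, that
\begin{equation}\label{smooth}
|\E h(W)-\E h(Z)|\le16\,\delta\log(8/\eps).
\end{equation}

Fix $t>0$ and put $g=P_th$, which takes values in $(0,1]$. Since $\dist(\cdot,K)$ is convex, $h$ is log-concave, and by Pr\'ekopa's theorem so is $g$. Since $\sqrt h$ is $\eps^{-1}$-Lipschitz, so is $\sqrt g$, by the triangle inequality in $L^2$. Also, \eqref{ibp} and the Cauchy--Schwarz inequality give $\sigma_t|u\cdot\nabla g|\le\sqrt{P_t(h^2)}\le\sqrt g$ for every unit vector $u$. Thus $\sqrt g$ is Lipschitz with constant $\frac12\min\{2/\eps,1/\sigma_t\}$. By Lemma \ref{dc}, $g=F_1-F_2$, where $F_1$ and $F_2$ are convex and Lipschitz with constant $2\min\{2/\eps,1/\sigma_t\}$.

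Let $m(s)=\E P_sh(W)$. The semigroup property gives $m(t+s)=\E P_sF_1(W)-\E P_sF_2(W)$. Differentiating in $s$ at $s=t$ and applying Lemma \ref{stein} to both terms, we obtain
\[
|m'(2t)|\le8\delta\min\Big\{\frac2\eps,\frac1{\sigma_t}\Big\}\frac{e^{-t}}{\sigma_t}.
\]
As $h$ is bounded and continuous, $m(0+)=\E h(W)$ and $m(\infty)=\E h(Z)$. The substitution $\sigma=\sigma_t$ turns $e^{-t}\sigma_t^{-1}dt$ into $(1+\sigma^2)^{-3/2}d\sigma$. Splitting the integral at $\eps/2$ and $1$, we find
\begin{align*}
|\E h(W)-\E h(Z)|\le2\int_0^\infty|m'(2t)|\,dt
&\le16\delta\int_0^\infty\min\Big\{\frac2\eps,\frac1\sigma\Big\}\frac{d\sigma}{(1+\sigma^2)^{3/2}}\\
&\le16\delta\Big(1+\log\frac2\eps+\frac13\Big).
\end{align*}
Since $4/3<\log4$, this proves \eqref{smooth}.\qed

\subsection{Proof of Theorem \ref{convex}}

We need only the crude bound
\begin{equation}\label{shell}
\P(Z\in A^\eps\setminus A^{-\eps})\le2d\eps,
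\end{equation}
which follows from a standard slicing argument (compare \citealp[Section 3]{Li26}). Let $S_j$ be the segment $[-\eps,\eps]$ on the $j$th coordinate axis. If $K$ is convex, so are $K+S_j$ and $\{x:x+S_j\subset K\}$. A line parallel to $S_j$ meets $K$ in an interval, so on that line each of these two sets differs from $K$ by length at most $2\eps$. By Fubini's theorem, either operation changes the Gaussian measure by at most $2\eps/\sqrt{2\pi}\le\eps$. Applied to $A$ for $j=1,\dots,d$ in turn, the first operation yields a superset of $A^\eps$ and the second a subset of $A^{-\eps}$, because $\eps B\subset S_1+\dots+S_d$. This proves \eqref{shell}.

If $\delta>1$, the first inequality in \eqref{main} is trivial. Otherwise, Proposition \ref{single} with $\eps=\delta/d$ gives
\[
|\P(W\in A)-\P(Z\in A)|\le16\delta\log\frac{8d}\delta+2\delta\le16\delta\log\frac{10d}\delta\le16(4+\log d)\Psi(\delta).
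\]
The second inequality in \eqref{main} is $1+\log x\le x$ at $x=d^{1/4}$.\qed

\subsection{Proof of Theorem \ref{ball}}

Here we quote one more result, a case of \citet[Theorem 8]{CW01}: if $p$ is a polynomial of degree at most two on $\R^d$ with $\E[p(Z)^2]\ge1$, then $\P(|p(Z)|\le a)\le C\sqrt a$ for all $a>0$.

After the reduction to $\Sigma=I_d$, a ball becomes a convex set $A=\{p\le0\}$ or $A=\{p<0\}$, where $p(x)=x^\top Mx+b\cdot x+c$ and $M$ is positive definite. Rescale $p$ so that $\Var p(Z)=2\|M\|_{H.S.}^2+|b|^2=1$. Then $\|M\|_{op}\le1$ and $\E|\nabla p(Z)|^2=4\|M\|_{H.S.}^2+|b|^2\le2$.

If $x\in A^\eps\setminus A^{-\eps}$, then $x+\eps B$ meets both $A$ and its complement, so it contains a zero of $p$. Hence $|p(x)|\le\eps|\nabla p(x)|+\eps^2$. For $\eps\le1$ it follows that
\[
\P(Z\in A^\eps\setminus A^{-\eps})\le\P\big(|\nabla p(Z)|>\eps^{-1/2}\big)+\P\big(|p(Z)|\le2\eps^{1/2}\big)\le2\eps+C\eps^{1/4}.
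\]
We may again assume $\delta\le1$, and Proposition \ref{single} with $\eps=\delta^4$ gives the result.\qed

\end{document}
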